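# Approximate Nearest Neighbor under Fréchet Distance in Small Space and in High Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study approximate nearest neighbor (ANN) search under the continuous Fréchet distance among $n$ curves in $\mathbb R^d$ with $m$ vertices each, for query curves with $k$ vertices. For fixed $d$, $k$ and $\varepsilon$, we give a deterministic $(1+\varepsilon)$-ANN data structure with $\tilde O(nm^{\lfloor k/2\rfloor-1})$ space and polylogarithmic query time. For $d\ge2$, both exponents are optimal among structures that cover approximate balls by few precomputed lists, even if the ratio is relaxed to any constant below 3. We also remove all exponential dependence on $d$. A query time of $\tilde O(kd/\varepsilon^2)$ is possible with $d\,(mn)^{O(k\varepsilon^{-2}\log(1/\varepsilon))}$ space. For fixed $k$, we attain the Euclidean space–time exponents of Andoni, Laarhoven, Razenshteyn and Waingarten, up to an arbitrarily small loss and an additive $dm^{O(1)}$ term in the space.

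## 1 Introduction

Searching a collection of trajectories for the one that best resembles a short sketch is a basic retrieval task. We consider it under the Fréchet distance [1]. A *matching* of two curves is a pair of continuous monotone traversals of them. Its *width* is the largest distance between simultaneous positions. The Fréchet distance $d_F$ is the minimum width of a matching.

Let $T$ consist of $n$ polygonal curves in $\mathbb R^d$ with at most $m$ vertices each. A query is a curve $\sigma$ with at most $k$ vertices, where $k$ is known in advance. A *$\kappa$-ANN* query returns a curve of $T$ whose distance from $\sigma$ is at most $\kappa$ times the minimum. A *$(\kappa,\delta)$-ANN* query returns a curve within distance $\kappa\delta$, or correctly declares that none is within distance $\delta$.

For $d=1$, Bringmann et al. [4] solved the $(1+\varepsilon,\delta)$-ANN problem in $n\cdot O(m/(k\varepsilon))^k$ space. They also gave conditional lower bounds, which do not determine the exponent of $m$. Cheng and Huang [6] obtained $(1+\varepsilon)$-ANN structures for $d\ge2$ whose size is independent of the input coordinates. Their space grows at least like $(mn)^{4(k-1)}$, and for $d\geq4$ their query time exceeds $\sqrt{mn}$. They asked whether the exponential dependence on $d$ and $k$ can be lowered. They later gave an exact structure with fast queries, whose space has an exponent polynomial in $d$ and $k$ [7]. Conradi, Driemel and Kolbe [9] achieved space linear in $n$, with bounds that depend on the spread of the input.

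| Setting | Space | Query time | Source |
|---|---|---|---|
| $(1+\varepsilon,\delta)$, $d=1$ | $n\cdot O(m/(k\varepsilon))^k$ | $O(2^kk)$ | [4] |
| $1+\varepsilon$, $d\le3$ | $\tilde O((mn)^{4(k-1)})\,\varepsilon^{-O(k)}$ | $\tilde O(k)\,\varepsilon^{-O(k)}$ | [6] |
| $1+\varepsilon$, $d\ge4$ | $(mnd^d/\varepsilon^d)^{O(k+1/\varepsilon^2)}$ | $\tilde O(k(mn)^{0.5+\varepsilon}/\varepsilon^d+k(d/\varepsilon)^{O(dk)})$ | [6] |
| exact | $(kmn)^{\mathrm{poly}(d,k)}$ | $(dk)^{O(1)}\log(mn)$ | [7] |
| $1+\varepsilon$ | $nm^{\lfloor k/2\rfloor-1}(k\varepsilon^{-d}\log mn)^{O(k)}$ | $(kd\log\frac{mn}\varepsilon)^{O(k)}$ | Theorem 6 |
| $1+\varepsilon$ | $\tilde O(n(mn)^{k-2})(k/\varepsilon^d)^{O(k)}$ | $O(kd\log^2\frac{mn}\varepsilon)$ | Theorem 8(i) |
| $1+\varepsilon$, randomized | $d\,(mn)^{O(k\varepsilon^{-2}\log(1/\varepsilon))}$ | $\tilde O(kd/\varepsilon^2)$ | Theorem 8(ii) |
| $\kappa$, randomized, $k$ fixed | $O(dn^{1+\rho_u}+dm^{O(1)})$ | $\tilde O(dn^{\rho_q})$ | Theorem 10 |

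*Table 1. Earlier and new bounds. In the last row, $\kappa>1$ and $\rho_q,\rho_u>0$ are any constants satisfying (1).*

Throughout, let $r=\lfloor k/2\rfloor-1$. For fixed $d,k,\varepsilon$, Theorem 6 reduces the space from $(mn)^{4(k-1)}$ to $\tilde O(nm^r)$. Theorem 11 shows that this is optimal up to a factor $m^{o(1)}$ in a list model that contains our structure. We do not prove such a bound for unrestricted structures.

Theorem 8 answers the question in [6]. Its query times are linear in $k$ and $d$, and part (ii) has no exponential dependence on $d$ anywhere. Theorem 10 covers the whole region

$$\kappa^2\sqrt{\rho_q}+(\kappa^2-1)\sqrt{\rho_u}>\sqrt{2\kappa^2-1}.\tag{1}$$

Its boundary is the tradeoff of Andoni et al. [2] for points in Euclidean space. Points are degenerate curves, so going below this boundary would also improve their result.

There are three main ideas.

- Arc length along the query predicts the position on any nearby input curve up to $O(k\delta)$. This replaces the segment shooting of [6] by a search on the real line (Section 2).
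- When the middle vertex of a two-edge curve slides parallel to its chord, few intervals describe its acceptable positions, however complex the other curve is. Thus only every second query vertex costs a factor $m$ (Section 3).
- In high dimensions, a short list of candidates contains an answer, improves our estimate of the query, or certifies that Gaussian filters will work (Section 5).

Several ingredients come from earlier work. We follow [6] in separating query edges matched to many input vertices from input edges matched to many query vertices. Tabulating rounded queries follows Filtser, Filtser and Katz [12]. The stability of length under the Fréchet distance was studied in [8], and edge lengths are used for ANN search in [9]. Other sources are credited where we use them.

We work in the real RAM with the floor function and roots of constant-degree polynomials. The randomized structures also draw uniform and Gaussian samples. Queries return indices of curves. By subdividing edges, we assume that input curves have exactly $m$ vertices, that queries have exactly $k$, and that $3\le k\le m$. We take $\varepsilon\le1/2$ with $1/\varepsilon$ an integer. The notation $\tilde O$ hides powers of $\log(mn/\varepsilon)$.

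We use two standard facts. Matchings can be concatenated. A curve $\pi$ is within distance $R$ of a segment if and only if its vertices can be assigned in order to points of the segment within distance $R$, with endpoints assigned to endpoints.

## 2 Arc-length encodings of query curves

The following reduction lets us work with a fixed radius.

**Theorem 1** ([15]; see also [6, Theorem 1])**.** *Let $\kappa=O(1)$. Suppose that for every $\delta$, every subset of $n'$ curves of $T$ has a $(\kappa,\delta)$-ANN structure with space at most $(n'/n)S$ and query time $Q$. Then $T$ has a $\kappa(1+O(\varepsilon))$-ANN structure with space $O(\varepsilon^{-1}S\log^2\frac n\varepsilon)$ and query time $O(Q\log\frac n\varepsilon)$.*

We scale so that $\delta=1$. This section reduces the problem to a search among tuples of curves. Nothing in it is exponential in $d$.

### 2.1 A common coordinate

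Parameterize $\sigma=(w_1,\dots,w_k)$ by arc length, so that $w_j=\sigma(s_j)$ and $0=s_1\le\dots\le s_k$.

For a curve $\pi$, let $\ell_k(\pi)$ be the maximum length of a polygonal chain through $k$ points that appear in order on $\pi$, with repetitions allowed. The maximum is attained at vertices of $\pi$. Indeed, once the edges containing the points are fixed, the length is a convex function on a product of order simplices. So $\ell_k$ can be computed by dynamic programming. For $\tau=(v_1,\dots,v_m)\in T$, put

$$\lambda_i=\lfloor \ell_k(\tau[v_1,v_i])\rfloor .$$

Then $0=\lambda_1\le\dots\le\lambda_m$.

**Lemma 2.** *Consider a matching of $\sigma$ and $\tau$ of width at most 1.*

1. *If $v_i$ is matched with $\sigma(s)$, then $|s-\lambda_i|\le2k-1$.*
2. *If a segment $yy'$ in an edge of $\tau$ is matched with $\sigma[s,s']$, then $\big|s'-s-\|y'-y\|\big|\le2k-2$.*
3. *If $y\in v_iv_{i+1}$ is matched with $\sigma(s)$, then $\big|s-\lambda_i-\|y-v_i\|\big|\le4k-3$.*

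*Proof.* Replacing the points of a chain by their partners shows that $|\ell_k(\pi)-\ell_k(\pi')|\le2(k-1)\,d_F(\pi,\pi')$. For a curve with at most $k$ vertices, $\ell_k$ is its length. This gives the first two claims, and adding them gives the third. ∎

The *zone* of $v_i$ is $[\lambda_i-2k,\lambda_i+2k)$. Let $\mathcal R$ be the smallest interval containing all zones of all input curves. If $s_k\notin\mathcal R$, we answer "no", which is correct by Lemma 2. The zone endpoints cut $\mathcal R$ into fewer than $2mn$ half-open *elementary intervals*.

Call an interval *short* if its length is at most $4k$, and *long* otherwise. A long elementary interval avoids all zones. We use two systems of *slabs*.

- **Flat system.** The slabs are the elementary intervals. All of them are *canonical* for every curve.
- **Binary system.** The slabs are the intervals of the nodes of a balanced binary tree over the elementary intervals. A slab is *canonical for $\tau$* if it is maximal among the slabs that are short or avoid all zones of $\tau$.

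In both systems, slab endpoints are integers. The canonical slabs of $\tau$ partition $\mathcal R$, and the long ones avoid the zones of $\tau$.

Let $t$ bound the number of slabs containing a point. Let $K\ge m$ bound the number of canonical slabs of a curve. The flat system has $t=1$ and $K=O(mn)$. The binary system has $t=O(\log mn)$ and $K=O(m\log mn)$. To see the last bound, note that the parent of a canonical slab is long and meets a zone of $\tau$, and a zone meets at most two long slabs of any one depth.

For the edge $v_iv_{i+1}$, let $B_i$ consist of $\lambda_i$, $\lambda_{i+1}$, and all endpoints of canonical slabs of $\tau$ between them. For $\beta\in B_i$, define

$$Y(i,\beta)=\big\{y\in v_iv_{i+1}:\ \|y-v_i\|\in\varepsilon\mathbb Z,\ \ \big|\lambda_i+\|y-v_i\|-\beta\big|\le8k\big\}.$$

We regard these points as positions on $\tau$. Each set has size $O(k/\varepsilon)$, and their union $Y_\tau$ has size $O(Kk/\varepsilon)$.

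### 2.2 Encodings and items

Fix a slab system and a set $J\subseteq\{2,\dots,k-1\}$. A *selection* assigns to each $j\in J$ a slab containing $s_j$. We require that any two selected slabs be equal or disjoint, and that the long ones lie in $[0,s_k]$. There are at most $t^{|J|}$ selections.

If the slab of $j$ is short, we call $w_j$ a *pin*. Each selected long slab $[a,b)$ defines a *block* $\sigma[a,b]$. Removing the blocks and cutting at the pins leaves a sequence of *pieces*: one before the first block or pin, one between any two consecutive ones, and one after the last. Pieces are closed subcurves and may be single points. No vertex with index in $J$ is interior to a piece.

For a block $\sigma[a,b]$, let $L=b-a$ and $V=\{j:1<j<k,\ a\le s_j<b\}$. For $j\in V$, put

$$\bar s_j=\varepsilon\Big\lfloor \frac{s_j}\varepsilon\Big\rfloor,\qquad \hat s_j=a+\varepsilon L\Big\lfloor\frac{\bar s_j-a}{\varepsilon L}\Big\rfloor,\qquad q_j=w_j-\frac{\bar s_j-\hat s_j}{L}\big(\sigma(b)-\sigma(a)\big).$$

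Thus $q_j$ is obtained by sliding $w_j$ parallel to the chord of the block, possibly over a long distance.

The *encoding* of a selection consists of a tuple and a type. The *tuple* lists the pieces and the points $q_j$, so it has fewer than $2k$ components. The *type* records the indices of the pins and, for each block:

- the slab $[a,b)$, the set $V$, and the values $\hat s_j$;
- the differences between consecutive terms of $(a,(\bar s_j)_{j\in V},b)$, each capped at $8k$.

A type occupies $O(k)$ words. After locating the $s_j$ in $O(k\log mn)$ time, we can compute each encoding in $O(kd)$ time.

The counterpart of an encoding for an input curve $\tau$ is an *item*. Enumerate all records of the above form whose slabs are long, canonical for $\tau$, and each contained in some $[\lambda_i,\lambda_{i+1}]$. This index $i$ is unique. For each record, make the following choices in all possible ways.

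- For each pin, choose a point of $Y_\tau$.
- For each block, choose $y\in Y(i,a)$ and $y'\in Y(i,b)$.
- For each block, choose shifts $\theta_j\in\varepsilon\mathbb Z\cap[-4k,4k]$ for $j\in V$, so that $(a,(\bar s_j+\theta_j)_{j\in V},b)$ is nondecreasing.

The last condition depends only on the capped differences, so it can be checked without the query. We keep a choice if the chosen points appear along $\tau$ in the order of the pins and blocks, with each $y$ no later than its $y'$.

Remove the segments $yy'$ from $\tau$, and cut at the points chosen for the pins. The tuple of the item lists the remaining subcurves and the points

$$x_j=y+\frac{\hat s_j+\theta_j-a}{L}(y'-y).$$

The type of the item is the enumerated record. If an encoding and an item have the same type, their *cost* is the largest Fréchet distance between corresponding components.

### 2.3 Approximation guarantee

**Lemma 3.** *Every $\tau\in T$ has at most $K^{|J|}(k/\varepsilon)^{O(k)}$ items. Moreover:*

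1. *If an encoding of $\sigma$ and an item of $\tau$ have the same type and cost at most $R$, then $d_F(\sigma,\tau)\le(1+2\varepsilon)R$.*
2. *If $d_F(\sigma,\tau)\le1$, then some encoding of $\sigma$ and some item of $\tau$ have the same type and cost at most $1+6\varepsilon$.*

*Proof.* There are at most $|J|$ pins and blocks. Each contributes a factor $O(Kk/\varepsilon)$ for its point or its slab. The remaining $O(k)$ choices have $(k/\varepsilon)^{O(1)}$ values each. This proves the count.

For a block and $j\in V$, define $y_j=y+\frac{\bar s_j+\theta_j-a}{L}(y'-y)$. These points lie in order on $yy'$, and

$$(w_j-y_j)-(q_j-x_j)=\frac{\bar s_j-\hat s_j}{L}\Big((\sigma(b)-y')-(\sigma(a)-y)\Big).\tag{2}$$

The coefficient on the right lies in $[0,\varepsilon]$.

Suppose that the cost is at most $R$. The pairs $(\sigma(a),y)$ and $(\sigma(b),y')$ are corresponding endpoints of pieces, so each is within distance $R$. By (2), $\|w_j-y_j\|\le(1+2\varepsilon)R$. Linear interpolation now matches the block with $yy'$ at this width. Concatenating with the matchings of the pieces proves the first claim.

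For the second claim, fix a matching of width at most 1, and select the canonical slabs of $\tau$. Let $[a,b)$ be a selected long slab. By Lemma 2(1), a parameter matched with a vertex of $\tau$ is interior to the zone of that vertex, and hence lies outside $[a,b]$. This applies to $0$ and $s_k$, so the selection is valid. It also shows that the block is matched with a segment $zz'$ in a single edge $v_iv_{i+1}$, where $\lambda_i<a<b<\lambda_{i+1}$.

Choose partners, in order, for all pins and block endpoints. Move each partner backward along its edge to the nearest position whose distance from the start of the edge is a multiple of $\varepsilon$. This preserves their order. It changes each subcurve between them by at most $\varepsilon$ in Fréchet distance, so the pieces have cost at most $1+\varepsilon$.

By Lemma 2(3), $z$ and $z'$ move to points $y\in Y(i,a)$ and $y'\in Y(i,b)$. Now consider a pin $w_j$ whose partner lies on $v_hv_{h+1}$. Then $\lambda_h-2k\le s_j\le\lambda_{h+1}+2k$. Since $s_j$ lies in a short canonical slab, some member of $B_h$ is within $4k$ of $s_j$. By Lemma 2(3), the moved partner belongs to $Y_\tau$.

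It remains to choose the shifts. For $j\in V$, write the partner of $w_j$ as $z_j=z+\phi_j(z'-z)$, with $\phi_j\in[0,1]$ nondecreasing in $j$. Applying Lemma 2(2) to $zz_j$ and to $zz'$ gives $|a+\phi_jL-s_j|\le4k-4$. Therefore

$$\bar s_j+\theta_j=a+\varepsilon\lfloor\phi_jL/\varepsilon\rfloor$$

defines admissible shifts. As $\|y'-y\|\le L+2k\le2L$, we have $\|y_j-z_j\|\le3\varepsilon$. Equation (2) gives $\|q_j-x_j\|\le1+3\varepsilon+2\varepsilon(1+\varepsilon)\le1+6\varepsilon$. ∎

## 3 $(1+\varepsilon)$-ANN in $\tilde O(nm^r)$ space

Use the binary system, and let $J$ be the set of odd indices in $\{2,\dots,k-1\}$. Then $|J|=r$, and every piece has at most one interior vertex. By repeating vertices if necessary, we write every component of an encoding as a curve $(p,w,p')$.

### 3.1 Curves with two edges

**Lemma 4.** *Let $w_1,w,w_2,p'$ be distinct points in this order on a line. Suppose that every point of the curve $(p,w_1,w)$ is farther than $2R$ from the segment $w_2p'$. If $(p,w_1,p')$ and $(p,w_2,p')$ are within Fréchet distance $R$ of a polygonal curve $\pi$, then so is $(p,w,p')$.*

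*Proof.* Merge the two matchings into simultaneous traversals $\sigma_1(s)$, $\sigma_2(s)$ and $\pi(s)$. By convexity, the entire segment $\sigma_1(s)\sigma_2(s)$ is within distance $R$ of $\pi(s)$.

Let $s^*$ be the first time at which $\sigma_1$ reaches $w$ on its second edge. After time $s^*$, the traversal $\sigma_1$ matches $wp'$ with the rest of $\pi$. Up to time $s^*$, the separation hypothesis keeps $\sigma_2$ on its first edge.

Take $p$ as the origin, and write $w_1=(1+\nu_0)w-\nu_0w_2$ with $\nu_0>0$. For $s\le s^*$,

$$\sigma_1(s)=\alpha\big((1+\nu)w-\nu w_2\big),\qquad \sigma_2(s)=\beta w_2 .$$

Here $\beta\in[0,1]$ is nondecreasing. First $\alpha$ rises from 0 to 1 while $\nu=\nu_0$. Then $\nu$ falls to 0 while $\alpha=1$.

If $\alpha\beta>0$, the convex combination of $\sigma_1(s)$ and $\sigma_2(s)$ with weights in ratio $\beta:\alpha\nu$ equals $\mu w$, where

$$\frac1\mu=\frac1{1+\nu}\cdot\frac1\alpha+\frac\nu{1+\nu}\cdot\frac1\beta .$$

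This formula shows that $\mu\le1$ and that $\mu$ is nondecreasing in both phases. If $\alpha\beta=0$ and $s<s^*$, put $\mu=0$. At $s^*$, put $\mu=1$. In every case $\mu w$ lies on $\sigma_1(s)\sigma_2(s)$. We have assigned the points of $\pi$ up to time $s^*$, in order and within distance $R$, to points of $pw$, with endpoints assigned to endpoints. ∎

**Lemma 5.** *Let $\ell$ be a line parallel to $pp'$, or any line if $p=p'$. For a polygonal curve $\pi$ and $w\in\ell$, put $f(w)=d_F((p,w,p'),\pi)$. For every $R>0$, only $O(\varepsilon^{-1}\log\varepsilon^{-1})$ connected components of $\{f\le(1+\varepsilon)R\}$ meet $\{f\le R\}$.*

*Proof.* Scale so that $R=1$. In a plane containing $p$, $p'$ and $\ell$, write $p=(0,0)$, $p'=(L,0)$ and $w_x=(x,h)$, where $L,h\ge0$. Let $\sigma_x=(p,w_x,p')$, regard $f$ as a function of $x$, and put $F=\{f\le1\}$. Any $x,x'\in F$ satisfy $d_F(\sigma_x,\sigma_{x'})\le2$.

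If $f$ has total variation $v$ on an interval, then the points of $F$ in that interval lie in at most $1+v/(2\varepsilon)$ components. The function $f$ is 1-Lipschitz. For $0<x<x'\le L/2$, matching points with equal first coordinates also gives

$$|f(x)-f(x')|\le h(x'-x)/x'\le h\ln(x'/x).\tag{3}$$

By symmetry, it suffices to treat $x\le L/2$. For $x\le0$, the smallest first coordinate on $\sigma_x$ is $x$. Hence $F\cap(-\infty,0]$ has diameter at most 2 and meets $O(1/\varepsilon)$ components. Assume now that $X=\max(F\cap[0,L/2])$ exists and is positive, as otherwise we are done.

*Case 1: $h\ge4$.* For $0\le x<X$, the line through $p$ and $w_X$ separates $w_x$ from $\sigma_X$. Its distance from $w_x$ is $h(X-x)/\sqrt{X^2+h^2}$. If $x\in F$, this distance is at most 2, so $X-x\le2+2X/h$. By (3), the variation of $f$ on $[X(1-2/h),X]$ is at most 4. On the preceding interval of length 2, it is at most 2. This gives $O(1/\varepsilon)$ components.

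*Case 2: $h<4$.* By (3), the variation on $[\varepsilon L/8,L/2]$ is at most $4\ln(4/\varepsilon)$. Suppose that $F$ meets $[0,\varepsilon L/8]$, and let $x_1\le x_2$ be its extreme points there.

For $x\in[x_1,x_2]$, move $w_x$ to $(x,h(1-x/L))$. Each point moves by at most $\varepsilon/2$, and the new points are collinear with $p'$. If $x_1<x\le x_2-3$, Lemma 4 applies to the moved points with radius $1+\varepsilon/2$. Moving back gives $f(x)\le1+\varepsilon$. Thus $[x_1,x_2-3]$ lies in one component. The variation on $[x_2-3,x_2]$ is at most 3, which completes the count. ∎

### 3.2 Data structure organization and construction

We use grids of width $\varepsilon/\sqrt d$. Rounding to the nearest grid point moves a point by at most $\varepsilon/2$. By a volume argument, a ball of constant radius contains $O(1/\varepsilon)^d$ grid points.

To round a component $(p,w,p')$, first round $p$ and $p'$ to $\bar p$ and $\bar p'$. By a fixed rule, choose an orthonormal frame with origin $\bar p$ whose first axis contains $\bar p'$. In this frame, keep the first coordinate $x$ of $w$, and round the other coordinates to a grid vector $z$. We call $(\bar p,\bar p',z)$ the *track* of the component and $x$ its *position*.

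Let $R=1+7\varepsilon$. For any curve $\pi$, only $O(1/\varepsilon)^{3d}$ tracks contain a curve within distance $R$ of $\pi$. The points $\bar p$ and $\bar p'$ must be within $R$ of the ends of $\pi$. Once they are fixed, project along the first axis, and let $z^*$ be a projected vertex of $\pi$ of maximum norm. Then $\|z\|\le\|z^*\|+R$, and $\|z^*-\mu z\|\le R$ for some $\mu\in[0,1]$. Hence $(1-\mu)\|z\|\le2R$, and so $\|z-z^*\|\le3R$.

For every item, enumerate all ways of choosing one such track per component. On each track, compute the components counted in Lemma 5, which are intervals. Their Cartesian products are boxes of dimension less than $2k$. Label each box with the input curve of the item. The total number of boxes is

$$N=n(m\log mn)^r(k/\varepsilon^d)^{O(k)}.$$

Group the boxes by type and tuple of tracks, and keep the groups in a sorted dictionary. Store each group in a multilevel segment tree. These trees use $N\cdot O(\log N)^{2k}$ space in total. They express the boxes containing a given point as the union of $O(\log N)^{2k}$ stored lists.

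The intervals can be found in polynomial time. By [7, Section 3], whether $f(x)$ is at most a given threshold is determined by the signs of $O(m^2)$ polynomials in $x$ of constant degree. We sort their roots together with the positions where an edge degenerates. We then test each of these values, and each gap between them, by the algorithm of [1].

### 3.3 Querying

For each of the at most $t^r$ encodings of $\sigma$, round its components and look up its group. Search that group for a box containing the vector of positions. If one is found, return its label. If no encoding succeeds, answer "no".

If $d_F(\sigma,\tau)\le1$, Lemma 3(2) gives an encoding whose rounded cost against an item of $\tau$ is at most $R$. Its position vector then lies in a box labeled $\tau$. Conversely, any box found certifies cost at most $(1+\varepsilon)R+\varepsilon$ before rounding. By Lemma 3(1), its label is within distance $1+O(\varepsilon)$ of $\sigma$.

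We have $\log N=O(kd\log\frac{mn}\varepsilon)$. Applying Theorem 1 and rescaling $\varepsilon$ gives our first result.

**Theorem 6.** *For every $d\ge1$, there is a deterministic $(1+\varepsilon)$-ANN data structure with*

- *space $nm^{\lfloor k/2\rfloor-1}(k\varepsilon^{-d}\log mn)^{O(k)}$;*
- *query time $(kd\log\frac{mn}\varepsilon)^{O(k)}$.*

*The preprocessing time is at most the space bound times a polynomial in $d$, $m$ and $n$.*

**Corollary 7.** *There is a $(3+\varepsilon)$-ANN data structure with space $n(k\varepsilon^{-d}\log n)^{O(k)}$ and query time $(kd\log\frac n\varepsilon)^{O(k)}$.*

*Proof.* For radius $\delta$, replace each input curve by a $k$-vertex curve within distance $\delta$, and discard it if there is none. This takes $O(km)^{O(dk)}$ time per curve [7]. Build the above structure on the replacements with radius $2\delta$. The triangle inequality and Theorem 1 finish the proof. ∎

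## 4 $(1+\varepsilon)$-ANN with query time linear in $k$ and $d$

Now use the flat system and $J=\{2,\dots,k-1\}$. A query has at most one encoding, and all its components are segments or points.

For every item, enumerate the tuples of segments with grid endpoints that have cost at most $1+7\varepsilon$ against it. Each endpoint has $O(1/\varepsilon)^d$ candidates. Store every such tuple, together with its type, as a key labeled by one input curve that produced it. There are $N=n(mn)^{k-2}(k/\varepsilon^d)^{O(k)}$ keys of $O(kd)$ words each. Binary search with stored common-prefix lengths finds a key in $O(kd+\log N)$ time [16].

A query computes its encoding, rounds the endpoints, and performs one lookup. It answers "no" if there is no encoding or the lookup fails. Correctness follows from Lemma 3 as in Section 3.3.

**Theorem 8.** *There are $(1+\varepsilon)$-ANN data structures with the following guarantees.*

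- *(i) Deterministic: space $n(mn)^{k-2}(k/\varepsilon^d)^{O(k)}\log^2n$ and query time $O(kd\log^2\frac{mn}\varepsilon)$.*
- *(ii) Randomized: space $d\,(mn)^{O(k\varepsilon^{-2}\log(1/\varepsilon))}$ and query time $\tilde O(kd/\varepsilon^2)$. Any fixed query fails with probability at most $1/(mn)$.*

*The hidden constants are absolute.*

*Proof.* Part (i) follows from the construction above and Theorem 1.

For (ii), we reduce the dimension as in [11, 17]. A scaled Gaussian map to dimension $O(\varepsilon^{-2}\log(1/f))$ preserves all norms in a fixed three-dimensional subspace within a factor $1\pm\varepsilon$, except with probability $f$ [11]. The differences between points on one query edge and points on one input edge lie in such a subspace. There are fewer than $kmn$ pairs of edges. Hence a map to dimension $D=O(\varepsilon^{-2}\log mn)$ preserves the widths of all matchings between $\sigma$ and $T$ within $1\pm\varepsilon$, with probability at least $1-1/(mn)$. Store the map and apply (i) in $\mathbb R^D$. Projecting a query takes $O(kdD)$ time. ∎

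## 5 $\kappa$-ANN with Euclidean exponents

Fix $k$, $\kappa>1$ and $\rho_q,\rho_u>0$ satisfying (1). Constants in this section may depend on these values, but not on $d$.

By continuity, there are $c\in(1,\kappa)$, $\rho_q'\in(0,\rho_q)$ and $\rho_u'\in(0,\rho_u)$ that satisfy (1) with equality. Put $\alpha=1-1/c^2$. The equality then reads $\sqrt{\rho_q'}+\alpha\sqrt{\rho_u'}=\sqrt{1-\alpha^2}$. With $a=\alpha+\sqrt{(1-\alpha^2)\rho_u'}$, expansion gives

$$\phi:=\frac{1+a^2-2\alpha a}{1-\alpha^2}=1+\rho_u'=a^2+\rho_q'.\tag{4}$$

Use the binary system and $J=\{2,\dots,k-1\}$. An encoding is then a tuple of segments $(e_i)$, where a point is treated as having two equal vertices. For a set of $N$ items, let $O^*$ hide factors $(m\log N)^{O(1)}$.

**Lemma 9.** *For every sufficiently small constant $\eta>0$, any $N$ items of one type can be stored in expected space $O^*(dN^{1+\rho_u'+O(\eta)})$ with the following guarantee. A query with a tuple of segments takes expected time $O^*(dN^{\rho_q'+O(\eta)})$ and returns either nothing or an item of cost at most $c+O(\eta)$. If some item has cost at most 1, an item is returned with probability at least $1/2$.*

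The factors hidden by $O^*$ may depend on $\eta$, but the constants in $O(\eta)$ do not. Sections 5.1–5.3 prove the lemma. The Gaussian filters are those of [2]. Recentering around correlated data comes from data-dependent hashing [3], and we implement it by perceptron-style steps. We may assume that $N$ exceeds a large constant. If an item of cost at most 1 exists, fix one and call it the *target*.

### 5.1 Data structure organization

**Buckets.** We use the hash functions of Datar et al. [10]. For each $\eta>0$ there are constants $C_0$ and $0<p_2<p_1<1$ with $p_1\ge p_2^{\eta}$, and a random function of size and evaluation time linear in the dimension, with the following property. Points within distance 1 collide with probability at least $p_1$, and points farther apart than $C_0$ collide with probability at most $p_2$.

Represent each tuple by the concatenation of the endpoints of its components, scaled by $1/\sqrt{4k}$. Build $O(N^{3\eta})$ tables, each using $\lceil3\log_{1/p_2}N\rceil$ independent functions. Put $C=C_0\sqrt{4k}$. With probability at least $0.9$, the query shares a bucket with the target, and all endpoints of all items in that bucket are within $C$ of the corresponding query endpoints.

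In each bucket, fix one item and let $(\hat e_i)$ be the chords of its components. A query skips the bucket unless its endpoints are within $C$ of those of $(\hat e_i)$. We now describe the structure for one bucket.

**Tests.** Parameterize all segments linearly over $[0,1]$. Let $H$ be the set of pairs $h=(i,\mu)$, where $\mu\in[0,1]$ is a multiple of $\eta/(2C)$. It has constant size. The query determines vectors $g_h=e_i(\mu)-\hat e_i(\mu)$ of norm at most $C$.

Let $M_i=\lceil(|\hat e_i|+2C)/\eta\rceil$, where $|\hat e_i|$ is the length of $\hat e_i$. A *test* of an item consists of a vertex $y$ of its $i$-th component and a value $s\in\{0,1/M_i,\dots,1\}$ such that $v=y-\hat e_i(s)$ has norm at most $C+2$. We denote the test by $(h,v)$, where $h=(i,\mu)$ and $\mu$ is $s$ rounded down. Since $e_i-\hat e_i$ is $2C$-Lipschitz,

$$\|(y-e_i(s))-(v-g_h)\|\le\eta.$$

An item has $O(m)$ tests. Indeed, either $|\hat e_i|\le2C$ and $M_i=O(1)$, or consecutive points $\hat e_i(s)$ are $\Omega(\eta)$ apart.

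A *certificate* chooses one test for every vertex, so that in each component the values $s$ are nondecreasing from 0 to 1. As $|e_i|/M_i\le\eta$, we have two facts.

- (a) The target has a certificate in which every test satisfies $\|v-g_h\|\le1+2\eta$.
- (b) If all tests of a certificate satisfy $\|v-g_h\|\le R$, its item has cost at most $R+\eta$.

**The tree.** Set

$$U=\lceil|H|C^2/\eta^4\rceil,\qquad \ell=\lceil(U+\phi)/\eta\rceil,\qquad \Delta=\lceil N^{1/\ell}\rceil,\qquad \xi=\sqrt{2\ln\Delta},$$

and let $c_1=c(1+2\eta)+\eta$. Both $U$ and $\ell$ are constants.

Each node has a nonempty item set $P$ and centers $(o_h)_{h\in H}$. The root has the whole bucket, and its centers are zero. The *direction* of a test $(h,v)$ at a node is $u=(v-o_h)/\|v-o_h\|$, or a fixed unit vector if $v=o_h$.

An internal node stores a list $W$ containing $\Delta$ independent uniform samples from $P$. In addition, for each vector $(B_h)\in(\eta\mathbb Z\cap[0,C+\eta])^H$, the list contains one item of $P$, if there is any, with a certificate whose tests all satisfy

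$$\|v-o_h\|^2+B_h^2\le c_1^2.\tag{5}$$

There are two kinds of children.

- **Update children.** For every test $(h,v)$ of an item in $W$ and each sign, a child keeps $P$ and replaces $o_h$ by $o_h\pm\eta^2u$.
- **Filter children.** Draw $\lceil\Delta^\phi\log^3N\rceil$ independent standard Gaussian vectors $f$. For each $f$ and $h$, a child keeps the centers and those items that have a test $(h,v)$ with $\langle f,u\rangle\ge\xi$.

A path contains at most $U$ update steps. A node reached by $\ell$ filter steps is a leaf. Every node uses fresh randomness.

### 5.2 Answering a query

Call a test *biased* at a node if $|\langle u,g_h-o_h\rangle|>\eta^2$. At a leaf, scan $P$ for an item of cost at most $c_1+2\eta$. At an internal node, perform the first applicable step.

1. If an item in $W$ has cost at most $c_1+2\eta$, return it.
2. If an item in $W$ has a biased test, visit the update child for that test with the sign of $\langle u,g_h-o_h\rangle$.
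3. Visit every filter child $(f,h)$ for which $\|g_h-o_h\|\ge\eta$ and $\langle f,g_h-o_h\rangle\ge a\xi\|g_h-o_h\|$.

Step 2 decreases one value $\|g_h-o_h\|^2$ by more than $\eta^4$ and leaves the others unchanged. So these norms stay at most $C$, and $U$ updates suffice along any path.

Suppose that the target belongs to $P$ and Step 3 is reached. We claim that the certificate in (a) has a test with

$$\|g_h-o_h\|\ge\eta\quad\text{and}\quad\langle u,g_h-o_h\rangle\ge\alpha\|g_h-o_h\|.\tag{6}$$

Assume not. For a test of this certificate, put $A=\|v-o_h\|$ and $B=\|g_h-o_h\|$. If $B<\eta$, then $\sqrt{A^2+B^2}\le1+4\eta\le c$. Otherwise,

$$(1+2\eta)^2\ge A^2+B^2-2\alpha AB\ge(A^2+B^2)/c^2.$$

Thus the target satisfies (5) when $B_h$ is $\|g_h-o_h\|$ rounded up to a multiple of $\eta$. So $W$ contains an item satisfying (5) for this vector. None of its tests is biased, and hence its certificate has $\|v-g_h\|^2\le c_1^2+2c_1\eta^2\le(c_1+\eta)^2$. By (b), Step 1 would have applied. This contradiction proves the claim.

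For a test satisfying (6), the normalized data and query projections on $f$ are standard normal variables $Z,Z'$ with correlation at least $\alpha$. By Slepian's inequality, $\Pr[Z\ge\xi,\,Z'\ge a\xi]$ is nondecreasing in the correlation. At correlation $\alpha$, integrating the density over the square of side $1/\xi$ at the corner $(\xi,a\xi)$ gives probability $\Omega(\Delta^{-\phi}/\log N)$. Some visited child therefore contains the target, except with probability $e^{-\Omega(\log^2N)}$. A union bound over the $\ell$ filter steps proves the success guarantee.

### 5.3 Space and query time

The update children of a node have total size $O^*(\Delta|P|)$. Since $\Pr[Z\ge\xi]\le1/\Delta$, equation (4) bounds the expected total size of its filter children by $O^*(\Delta^{\rho_u'}|P|)$. The depth is constant. So the expected sum of all set sizes in one table is $O^*(N^{1+\rho_u'}\Delta^U)$. Each node needs $O^*(d\Delta^\phi)$ further words, and $\Delta^{U+\phi}=O(N^\eta)$. This gives the space bound.

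Since $\Pr[Z'\ge a\xi]\le\Delta^{-a^2}$, Step 3 visits $O^*(\Delta^{\rho_q'})$ children in expectation. Thus $O^*(N^{\rho_q'})$ internal nodes are visited per table in expectation, at a cost of $O^*(d\Delta^\phi)$ each.

It remains to bound the total size of the visited leaves. At an internal node, let $X$ be the number of items in $P$ that have a biased test. Step 3 is reached with probability at most $(1-X/|P|)^\Delta$, and $X(1-X/|P|)^\Delta\le|P|/\Delta$. The filters are independent of the sample. So these items contribute $O^*(\Delta^{\rho_q'-1}|P|)$ in expectation to the visited filter children.

For an unbiased test with $\|g_h-o_h\|\ge\eta$, the correlation of $Z$ and $Z'$ is at most $\eta$. Hence $Z+aZ'$ has variance at most $(1+a^2)(1+\eta)$, and

$$\Pr[Z\ge\xi,\ Z'\ge a\xi]\le\Pr[Z+aZ'\ge(1+a^2)\xi]\le\Delta^{-(1+a^2)(1-\eta)}.$$

By (4), the other items contribute $O^*(\Delta^{\rho_q'-1+O(\eta)}|P|)$. Step 2 visits a single child with the same set, so updates cost only a constant factor. After $\ell$ filter steps, the expected total size is $O^*(N^{\rho_q'+O(\eta)})$. Summing over the $O(N^{3\eta})$ tables proves Lemma 9. ∎

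**Theorem 10.** *Fix $k$, $\kappa>1$ and $\rho_q,\rho_u>0$ satisfying (1). In every dimension $d$, there is a randomized $\kappa$-ANN data structure with*

- *expected space $O(dn^{1+\rho_u}+dm^{O(1)})$;*
- *expected query time $\tilde O(dn^{\rho_q})$.*

*Any fixed query fails with probability at most $1/n$. The hidden constants do not depend on $d$.*

*Proof.* There are $n(m\log n)^{O(1)}$ items, and a query has $(\log mn)^{O(1)}$ encodings. Apply Lemma 9 to each type, with distances scaled by $1+6\varepsilon$. Repeat $O(\log n)$ times, and apply Lemma 3 and Theorem 1.

For sufficiently small constants $\varepsilon$ and $\eta$, the ratio is at most $\kappa$. The space and query time are $O(dn^{1+\rho_u-\gamma}m^A)$ and $O(dn^{\rho_q-\gamma}m^A)$ for some constants $A,\gamma>0$. If $m^A\le n^\gamma$, we are done. Otherwise $n<m^{A/\gamma}$, and Theorem 8(ii) gives space $dm^{O(1)}$ and query time $\tilde O(d)$. ∎

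## 6 Lower bounds

A *$(\kappa,\delta)$-list scheme* with query cost $Q$ is a family of subsets of $T$, called lists, with the following property. For every query $\sigma$, some union of at most $Q$ lists contains all curves within distance $\delta$ of $\sigma$ and no curve farther than $\kappa\delta$. This is the idempotent semigroup model for approximate range searching.

The argument in Section 3.3 applies to every curve within distance $\delta$. So for fixed $d$, $k$ and $\kappa>1$, the label sets of the segment trees form a scheme with $\tilde O(nm^r)$ lists and polylogarithmic query cost.

The gadgets below follow the idea of Bringmann et al. [4] of letting a few query vertices select a position. The counting is in the style of Chazelle [5].

**Theorem 11.** *Fix $k\ge4$, $d\ge2$, $1\le\kappa<3$ and $\gamma>0$. There is $\gamma'>0$ such that the following holds for all large $m$ and all $n\ge m^\gamma$. For some $T$ and $\delta$, every $(\kappa,\delta)$-list scheme with query cost at most $m^{\gamma'}$ has $\Omega(nm^{r-\gamma})$ lists.*

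*Proof.* Choose $B\ge2$ so that $\delta=1+2/B$ satisfies $\kappa\delta<3$. Let $S_1,\dots,S_M$ be sets. For an element $z$, put $\chi_i=1$ if $z\in S_i$, and $\chi_i=-1$ otherwise. The curve $\tau_z$ starts at $(0,0)$, visits $(B^{3i-1},\chi_i)$ and $(B^{3i+1},\chi_i)$ for $i=1,\dots,M$, and ends at $(B^{3M+2},0)$.

For indices $i_1<\dots<i_r$, the query has the same endpoints and visits $(B^{3i},2)$ and $(B^{3i+1},0)$ for each chosen $i$. It has $2r+2\le k$ vertices. Its height lies in $[0,2]$ over the chosen intervals $[B^{3i-1},B^{3i+1}]$, and in $[0,2/B]$ elsewhere.

If $z$ belongs to all chosen sets, matching equal first coordinates has width at most $\delta$. If $z\notin S_i$ for a chosen $i$, the point $(B^{3i},2)$ is at distance at least 3 from $\tau_z$. The union of the lists used by the query must therefore be exactly the intersection of the chosen sets.

Let $\beta=\lceil(r+1)/\gamma\rceil$. Choose a prime $p=\Theta(m^{1/\beta})$ with $2rp^\beta+2\le m$. The elements are the vectors $(x,y_1,\dots,y_r)\in\mathbb F_p^{r+1}$. For each $j\le r$ and each polynomial $f$ of degree less than $\beta$, include the set $\{y_j=f(x)\}$. Each of the $p^{\beta r}$ queries $(f_1,\dots,f_r)$ has exactly $p$ answers, and any $\beta$ of them determine the query.

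Take $\lfloor n/p^{r+1}\rfloor=\Omega(n/m^\gamma)$ translated copies of this instance, far apart, and pad with remote curves. Put $\gamma'=1/(2\beta)$. For large $m$, the query cost is at most $p/\beta$, so every query uses a list with at least $\beta$ members. No other query of the construction can use that list. There are $\Omega(nm^{r-\gamma})$ queries in total. ∎

The bound $\kappa<3$ cannot be raised, because the construction in Corollary 7 gives $\tilde O(n)$ lists for every $\kappa>3$.

For unrestricted data structures, we prove only a reduction. In *$r$-set disjointness* [13], sets of total size $N$ are preprocessed to decide whether $r$ of them have a common element. A table of all answers takes $O(N^r)$ space. The hashing step below is standard; see [14].

**Theorem 12.** *Fix $k\ge6$ and $\kappa<2$. Suppose that $\kappa$-ANN for curves in $\mathbb R$ with integer vertices of magnitude $O(m)$ can be solved with space $O(n^Am^{r-\gamma})$ and query time $(mn)^{o(1)}$, for constants $A,\gamma>0$. Then $r$-set disjointness can be solved with space $N^{r-\Omega(1)}$ and query time $N^{o(1)}$.*

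*Proof.* Given sets $S_1,\dots,S_M$, let $\tau_z$ go from 0 to $10M+10$, visiting $10i+1$ and then $10i-1$ whenever $z\in S_i$. The query has the same endpoints and visits $10i+2$ and then $10i-2$ for each chosen $i$.

If $z$ is in all chosen sets, the distance is at most 1, since the query can wait at $10i$ during each unchosen zigzag. Otherwise the distance is at least 2, since a smaller distance would force $\tau_z$ to cross $10i$ backward for every chosen $i$. So one ANN query and $r$ membership tests decide disjointness.

Let $\beta=\gamma/(2A+1)$. Tabulate the $O(N^{r-\beta})$ queries that involve a set larger than $N^\beta$. For any other query, a random map to a universe of size $\lceil r^2N^{2\beta}\rceil$ is injective on the union of its sets with probability at least $1/2$. Hence there are $O(\log N)$ maps such that every such query has an injective one. Its sets intersect if and only if their images intersect under every map. The ANN structures for the images take $O(N^{2A\beta+r-\gamma}\log N)=O(N^{r-\beta}\log N)$ space, and the membership dictionaries take $O(N\log N)$ space. ∎

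## 7 Conclusion

For fixed $d\ge2$ and $k$, the exponent of $m$ for list schemes with polylogarithmic query cost is $\lfloor k/2\rfloor-1$ for every ratio in $(1,3)$, and zero for every ratio above 3. In high dimensions, query time linear in $k$ and $d$ is possible without space exponential in $d$, and for fixed $k$ the Euclidean exponents of $n$ carry over to curves.

Two questions remain. One is whether the lower bound holds for unrestricted data structures. The other is whether query time polynomial in $k$ and $\log mn$ can be combined with an exponent of $n$ in the space that is independent of $k$.

## References

1. H. Alt and M. Godau. Computing the Fréchet distance between two polygonal curves. *Int. J. Comput. Geom. Appl.*, 1995.
2. A. Andoni, T. Laarhoven, I. Razenshteyn and E. Waingarten. Optimal hashing-based time-space trade-offs for approximate near neighbors. *SODA*, 2017.
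3. A. Andoni and I. Razenshteyn. Optimal data-dependent hashing for approximate near neighbors. *STOC*, 2015.
4. K. Bringmann, A. Driemel, A. Nusser and I. Psarros. Tight bounds for approximate near neighbor searching for time series under the Fréchet distance. *SODA*, 2022.
5. B. Chazelle. Lower bounds for orthogonal range searching: I. The reporting case. *J. ACM*, 1990.
6. S.-W. Cheng and H. Huang. Approximate nearest neighbor for polygonal curves under Fréchet distance. *ICALP*, 2023. arXiv:2304.14643.
7. S.-W. Cheng and H. Huang. Solving Fréchet distance problems by algebraic geometric methods. *SODA*, 2024. arXiv:2308.14569.
8. D. Cohen-Steiner and H. Edelsbrunner. Inequalities for the curvature of curves and surfaces. *Found. Comput. Math.*, 2007.
9. J. Conradi, A. Driemel and B. Kolbe. $(1+\varepsilon)$-ANN data structure for curves via subspaces of bounded doubling dimension. arXiv:2307.08521.
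10. M. Datar, N. Immorlica, P. Indyk and V. Mirrokni. Locality-sensitive hashing scheme based on $p$-stable distributions. *SoCG*, 2004.
11. M. Ebbens, J. Lu and A. Munteanu. Dimension reduction for curves: simplified and generalized. *ESA*, 2026. arXiv:2607.03112.
12. A. Filtser, O. Filtser and M. J. Katz. Approximate nearest neighbor for curves: simple, efficient, and deterministic. *ICALP*, 2020.
13. I. Goldstein, T. Kopelowitz, M. Lewenstein and E. Porat. Conditional lower bounds for space/time tradeoffs. *WADS*, 2017.
14. I. Goldstein, M. Lewenstein and E. Porat. On the hardness of set disjointness and set intersection with bounded universe. arXiv:1910.00831.
15. S. Har-Peled, P. Indyk and R. Motwani. Approximate nearest neighbor: towards removing the curse of dimensionality. *Theory of Computing*, 2012.
16. U. Manber and G. Myers. Suffix arrays: a new method for on-line string searches. *SIAM J. Comput.*, 1993.
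17. I. Psarros and D. Rohde. Random projections for curves in high dimensions. *SoCG*, 2023.
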